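# Exact large deviations of the current for interacting run-and-tumble particles in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flux $Q_t$ through the origin up to time $t$ for interacting run-and-tumble particles with speed $v_0$ and tumbling rate $\gamma$, started from a step of density $\rho$. Without interactions, the quenched distribution is known to decay as $\exp[-\rho v_0\gamma t^2\,\Psi(q)]$, where $q=Q/(\rho v_0t)$. We solve the same problem for hard rods of length $a$, which jam and push each other and may also interact through short-range forces of any strength. We prove that the rate function becomes $[\Psi(q)-\Psi(\phi q)]/(1-\phi)$, where $\phi=\rho a$. The result comes with an error bound that is uniform from $Q\gg\sqrt t$ up to the ballistic scale, and it extends to two-sided steps and to the displacement of a tracer. In the annealed case, the Poisson tail of free particles is replaced by an explicit tail of speed $t^2$ that does not depend on the density. For point particles whose pair force decays faster than the inverse distance, we prove that the rate function remains exactly $\Psi(q)$, at any interaction strength.

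## I. Introduction

The statistics of the current is one of the few properties of a system far from equilibrium that can sometimes be computed exactly. A standard setting is a gas on the line prepared with a step in density. The observable is the net number $Q_t$ of particles that have crossed the origin by time $t$. For diffusive particles, Derrida and Gerschenfeld [1] showed that the answer depends on whether the initial positions are averaged over (annealed) or held fixed (quenched), and they found tails of the form $\exp(-cQ^3/t)$. Meerson and Sasorov [2] traced such tails to an inviscid limit of macroscopic fluctuation theory (MFT). Brownian hard rods have recently been solved in both ensembles by a mapping to independent particles [3,4].

Banerjee, Majumdar, Rosso and Schehr [5] posed this problem for independent run-and-tumble particles (RTPs). They found that the annealed flux is Poissonian. They also found that the quenched flux has a ballistic regime $Q\sim t$, with probabilities of order $e^{-ct^2}$, and they computed its rate function. Other initial conditions were treated in [6]. Touzo, Le Doussal and Schehr [7] then built an MFT for RTPs in the continuum. For free particles they obtained the optimal density histories, and showed that the ballistic rate function depends neither on the initial orientations nor on the density to the right of the origin.

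Much less is known with interactions, and the hard-core case was left open in [5]. In [7], large deviations are computed to first order in a smooth potential that lets particles cross. The active lattice gases of [8] are tractable because propulsion and tumbling are scaled to be weak compared with diffusion. Rods that exchange velocities map to free RTPs [9]. Overdamped RTPs that cannot cross admit no such mapping: each keeps its orientation in a collision, so they form clusters, and this has prevented the derivation of closed hydrodynamic equations [7,10]. To our knowledge, the ballistic rate function has not been obtained for any such system. The purpose of this paper is to compute it, with complete proofs.

Our results rest on the principle of action and reaction. If the force on each particle is weighted by a smooth function of its position, then the contact forces cancel exactly and the remaining forces almost cancel. A cost function for a single free particle therefore bounds the probabilities of the interacting system, and no knowledge of the clusters is needed. We combine this observation with two classical tools: exponential tilting [11] and perturbed test functions for a fast noise [12].

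Section II defines the models and states the results. Section III gives the general setting and two bounds for hard rods. Sections IV and V treat the annealed and the quenched case, and Sec. VI concludes.

## II. The model and the main results

**RTP dynamics.** The positions obey

$$\frac{dx_i}{dt}=v_0\sigma_i+F_i ,\tag{1}$$

where $F_i$ is the force due to the other particles. The orientations $\sigma_i=\pm1$ flip independently at rate $\gamma$, and their initial values are arbitrary. We set $v_0=\gamma=1$, except in formulas where these constants are displayed. The results involve the functions

$$I(v)=1-\sqrt{1-v^2},\qquad \Psi(q)=\int_0^qI(v)\,dv=q-\frac q2\sqrt{1-q^2}-\frac12\sin^{-1}q .\tag{2}$$

The second is the rate function of free RTPs found in [5].

**Hard rods.** We label rods of length $a\ge0$ from right to left, so that $x_i-x_{i+1}\ge a$. Rods $i\ge1$ start to the left of the origin. Rods $i\le0$, if there are any, start to its right. There are $N$ rods on each occupied side. For $n\ge1$, the events $Q_t\ge n$ and $x_n(t)>0$ coincide.

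Let $\Pi_i$ be the total force that the rods $j>i$ exert on the rods $j\le i$, with $\Pi=0$ at both ends of the chain. We assume that the trajectories are absolutely continuous and non-anticipating, and that for some constant $K$

$$F_i=\Pi_i-\Pi_{i-1},\qquad \Pi_i\ge-K,\qquad \Pi_i\le K\ \text{ whenever }\ x_i-x_{i+1}>a .\tag{3}$$

The case $K=0$ is pure hard-core repulsion, in which a cluster moves at the mean propulsion velocity of its members. For $a=0$ this is the single-file model of [10]. For $a>0$ one may add any Lipschitz pair force with $|f(r)|\le Cr^{-2-\epsilon}$, attractive or repulsive. Then (3) holds with $K=\sum_{m\ge1}m\sup_{r\ge ma}|f(r)|$. These dynamics are well posed by the theory of maximal monotone operators [13], but the proofs use only (3).

In each statement about rods, $L$ denotes a distance to be travelled. We fix $q_0<1$ and assume the first two conditions below; the third expression defines the error scale $\mathcal E$:

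$$A\sqrt t\le L\le q_0t,\qquad N\ge AL,\qquad \mathcal E=\frac{L^2}{\sqrt t}\,\ln\frac{L}{\sqrt t}.\tag{4}$$

The large constant $A$, and the constants in $O(\cdot)$, depend only on $q_0$, $a$, $K$ and the parameters of the initial state. In particular, the estimates are uniform in $N$.

**Annealed case.** Let $a>0$ and let the right half-line be empty. The rods start in hard-rod equilibrium at density $\rho<1/a$. This means that the points $x_i(0)+ai$ are the first $N$ points of a Poisson process of intensity $r=\rho/(1-a\rho)$ on the negative axis.

**Theorem 1.** *With $L=an$ in the range (4),*

$$\ln{\rm Prob}_{\rm an}(Q_t\ge n)=-\gamma t\,n\,I\!\left(\frac{an}{v_0t}\right)+O(\mathcal E).\tag{5}$$

The Poisson tail of [5] is thus lost for every $a>0$. The new tail is independent of $\rho$, because compressing the rods initially costs much less than moving them.

**Quenched case.** We now fix the initial positions. The densities are $\rho_->0$ on the left and $\rho_+\ge0$ on the right, with $a\rho_\pm<1$, and we put $r_\pm=\rho_\pm/(1-a\rho_\pm)$. We assume that

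$$|x_i(0)+i/\rho_\mp|\le B\sqrt{2+|i|}\,\ln(2+|i|),\tag{6}$$

with $\rho_-$ for $i\ge1$ and $\rho_+$ for $i\le0$. This covers regular lattices. By the law of the iterated logarithm, it also covers almost every equilibrium sample, with a sample-dependent $B$.

**Theorem 2.** *Let $n\ge0$ be the label of a rod and let $X\ge0$. Put $b=X+an$ and $L=X+n/\rho_-$. In the range (4),*

$$\ln{\rm Prob}_{\rm qu}(x_n(t)>X)=-v_0\gamma t^2\left[r_-\Psi\!\left(\frac{L}{v_0t}\right)+(r_+-r_-)\,\Psi\!\left(\frac{b}{v_0t}\right)\right]+O(\mathcal E).\tag{7}$$

The geometry of [5] corresponds to $X=0$, $\rho_-=\rho$ and $\rho_+=0$. With $\phi=\rho a$ and $q=Q/(\rho v_0t)$, Eq. (7) gives our main result,

$$\ln{\rm Prob}_{\rm qu}(Q_t\ge Q)\simeq-\rho v_0\gamma t^2\,\Psi_\phi(q),\qquad \boxed{\ \Psi_\phi(q)=\frac{\Psi(q)-\Psi(\phi q)}{1-\phi}\ }\tag{8}$$

The relative error is $O\big((\sqrt t/Q)\ln(Q/\sqrt t)\big)$. The rate function depends on the interaction only through $\phi$, and it has the limits

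$$\Psi_\phi(q)\approx\begin{cases}(1+\phi+\phi^2)\,q^3/6, & q\to0,\\[1mm] [\,1-\pi/4-\Psi(\phi)\,]/(1-\phi), & q\to1 .\end{cases}\tag{9}$$

Since (8) holds as soon as $Q\gg\sqrt t$, the first line proves the tail $\exp[-(1+\phi+\phi^2)Q^3/(12\rho^2D_{\rm eff}t)]$ throughout $\sqrt t\ll Q\ll t$. Here $D_{\rm eff}=v_0^2/(2\gamma)$ is the diffusion constant of an isolated RTP.

Equation (7) has two further consequences.

- Rods on the right add $(r_+/\rho)\Psi(\phi q)$ to the rate function. For free particles they have no effect at this order [7].
- At uniform density, the choice $n=0$ gives the tail of a tracer:

$$\ln{\rm Prob}_{\rm qu}(x_0(t)>X)\simeq-\frac{\rho}{1-\phi}\,v_0\gamma t^2\,\Psi\!\left(\frac{X}{v_0t}\right).$$

We finally consider point particles with $F_i=-\sum_{j\ne i}V'(x_i-x_j)$. The potential $V$ is even and bounded below, and

$$V(x)\to0,\qquad xV'(x)\to0\qquad\text{as } x\to\infty .\tag{10}$$

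Either $V$ is $C^2$ on the whole line, or it is $C^2$ away from $0$ and tends to $+\infty$ there. This includes Lennard-Jones potentials and all repulsive Riesz potentials $|x|^{-s}$ with $s>0$, whether singular or regularized as in [7].

**Theorem 3.** *Let $x_i(0)=-i/\rho$ for $1\le i\le N=\lfloor\lambda\rho v_0t\rfloor$, with any fixed $\lambda\ge1$. Then, for $0<q<1$,*

$$\lim_{t\to\infty}\frac{\ln{\rm Prob}_{\rm qu}(Q_t\ge q\rho v_0t)}{\rho v_0\gamma t^2}=-\Psi(q).\tag{11}$$

The rate function of [5] is therefore exact for all these interacting gases, whereas a true hard core of positive length changes it.

## III. The general setting and the exponential martingale

Throughout, $s\in[0,t]$ is the running time and $C$ is a constant that may change from line to line. We use the contracted coordinates $y_i=x_i+ai$, in which rods become points with $y_i\ge y_{i+1}$. For the particles of Theorem 3, $y_i=x_i$.

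### A. Tilting the tumbles

Define $H(p)=\sqrt{1+p^2}-1$ and $\theta(p)=\frac12\sinh^{-1}p$. Then $I(v)=\max_p[pv-H(p)]$, with the maximum at $p=I'(v)$. For $\sigma=\pm1$ one has

$$e^{-2\sigma\theta(p)}-1=H(p)-\sigma p .\tag{12}$$

Let $p_i(s)$ be bounded, non-anticipating and absolutely continuous, and write $\theta_i=\theta(p_i)$. In the *tilted* dynamics, particle $i$ tumbles at rate $e^{-2\sigma_i\theta_i}$. By Girsanov's formula for jump processes, the likelihood ratio $\mathcal M$ of the tilted to the original law has mean one, and

$$\ln\mathcal M=\sum_i\int_0^t\big[\theta_i\,d\sigma_i-(e^{-2\sigma_i\theta_i}-1)\,ds\big].$$

We integrate by parts and use (12):

$$\ln\mathcal M=\sum_i\Big\{[\sigma_i\theta_i]_0^t+\int_0^t\big(p_i\sigma_i-H(p_i)-\sigma_i\dot\theta_i\big)\,ds\Big\}.\tag{13}$$

If $p_i=\partial_yS(y_i,s)$ for some function $S$, substituting $\sigma_i=\dot y_i-F_i$ gives

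$$\ln\mathcal M=\sum_i\Big\{[S(y_i,s)+\sigma_i\theta_i]_0^t-\int_0^t\big(\partial_sS+H(p_i)+\sigma_i\dot\theta_i+p_iF_i\big)\,ds\Big\}.\tag{14}$$

We will also use the function $\Phi_\kappa(z)=\kappa\ln(1+e^{z/\kappa})$, modelled on the quenched generating function of [5]. With $z_+=\max(z,0)$, it satisfies

$$z_+\le\Phi_\kappa\le\min\{z_++\kappa,\ \kappa e^{z/\kappa}\},\qquad 0<\Phi_\kappa'\le\min\{1,\Phi_\kappa/\kappa\},\qquad 0<\Phi_\kappa''\le\Phi_\kappa'/\kappa .\tag{15}$$

Hard rods obey a speed limit,

$$|\dot y_i|\le1+2K\quad\text{for almost every } s.\tag{16}$$

Indeed, a gap has zero derivative almost everywhere on the set where it vanishes, so touching rods share one velocity. Summing (1) over a maximal cluster leaves only the two outer forces, and each is bounded by $K$.

For hard rods we set

$$\kappa=L/\sqrt t,\qquad \Delta=\sqrt t\,\ln\kappa .$$

Then $A\le\kappa\le\sqrt t\le L$ and $\mathcal E=L\kappa\ln\kappa=\kappa^2\Delta$. The ratio $\Delta/L$ is small when $A$ is large.

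### B. An upper bound for hard rods

For $p_*>0$, let $I_*(v)=\max_{0\le p\le p_*}[pv-H(p)]$. This function vanishes for $v\le0$, equals $I(v)$ until its slope reaches $p_*$, and is linear afterwards. Given $u$, $b$, $\mu\ge0$ and $\tau>0$, define

$$w(y,s)=u-\mu s-(t+\tau-s)\,I_*\!\left(\frac{b-y}{t+\tau-s}\right),\qquad S=\Phi_\kappa(w).\tag{17}$$

The slope $g=\partial_yw$ lies in $[0,p_*]$ and is non-increasing in $y$. Moreover $\partial_sw=-\mu-H(g)$. Since $H$ is convex and $H(0)=0$, we have $H(\Phi_\kappa'g)\le\Phi_\kappa'H(g)$. Therefore

$$\partial_sS+H(\partial_yS)\le-\mu\,\Phi_\kappa'(w),\qquad \int|\partial_y^2S|\,dy\le2p_* .\tag{18}$$

The second bound holds because $\partial_yS=\Phi'_\kappa(w)\,g$ is a product of two bounded monotone functions.

We now choose $\tau=t/\kappa$ and $p_*=I'(L/(t+\tau))$, so that $L/(2t)\le p_*\le CL/t$. The function $h(z)=(t+\tau)I_*(z/(t+\tau))$ is non-decreasing and $p_*$-Lipschitz. It satisfies

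$$h(z)\ge h(L)+p_*(z-L)\ \ \text{for all } z,\qquad 0\le tI(z/t)-h(z)\le C\kappa\ \ \text{for } 0\le z\le L .\tag{19}$$

The first inequality is convexity. The second follows from $\partial_T[TI(z/T)]=-H(I'(z/T))=O(L^2/t^2)$.

**Lemma 1.** *For any initial positions, any labels $m\le n$, and any real $b$ and $u$,*

$$\ln{\rm Prob}(y_n(t)\ge b)\le-(n-m+1)(u-C\kappa)+\Big(1+\frac{C}{\sqrt t}\Big)\sum_{i\ge m}\Phi_\kappa\big(u-h(b-y_i(0))\big)+CL .\tag{20}$$

*Proof.* We apply (14) to the rods $i\ge m$, leave the other rods untilted, and bound each term.

*Persistence.* Along a trajectory, (16) gives $|\dot w|\le\mu+Cp_*$ and $|\dot g|\le C/\tau$. Since $p_i=\Phi_\kappa'(w)g$ and $\theta'\le1/2$, Eq. (15) yields

$$|\dot\theta_i|\le\tfrac12\,\Phi_\kappa'(w)\Big[\frac{p_*}{\kappa}(\mu+Cp_*)+\frac C\tau\Big].$$

Here $p_*\le\kappa$, while $p_*^2/\kappa$ and $1/\tau$ are both $O(\kappa/t)$. Taking $\mu=C_1\kappa/t$ with $C_1$ large enough makes $|\dot\theta_i|\le\mu\Phi'_\kappa(w)$. By (18), we then have $\partial_sS+H(p_i)+\sigma_i\dot\theta_i\le0$ for each rod.

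*Forces.* Summation by parts gives

$$\sum_{i\ge m}p_iF_i=-p_m\Pi_{m-1}+\sum_{i\ge m}(p_i-p_{i+1})\,\Pi_i\le3Kp_* .\tag{21}$$

The first term is at most $Kp_*$. A bond in contact contributes nothing, because $y_i=y_{i+1}$ implies $p_i=p_{i+1}$. Every other bond has $|\Pi_i|\le K$, and the ordering of the rods together with (18) bounds their total by $2Kp_*$. The time integral of (21) is at most $CL$.

*Boundary terms.* By (15), $|\theta_i|\le p_i/2\le(p_*/2\kappa)S\le Ct^{-1/2}S$. In particular, $S+\sigma_i\theta_i\ge0$. If $y_n(t)\ge b$, then every rod $m\le i\le n$ has $\theta_i=0$ and $S\ge u-\mu t$ at time $t$.

On this event, $\ln\mathcal M$ is therefore at least minus the right-hand side of (20). Since $\mathcal M$ has mean one, Markov's inequality gives the claim. ∎

### C. A lower bound for hard rods

We now steer the rods along straight lines that meet at time $t$. Put $b'=b+\Delta$ and $n'=n+\lceil\Delta\rceil$. For the rods $i\le n'$, choose starting points $\bar y_i\le b'$ and set $v_i=(b'-\bar y_i)/t$.

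**Lemma 2.** *Suppose that, for some constant $C_0$, at most $C_0L$ of the $v_i$ are non-zero and*

$$0\le\bar y_i-\bar y_{i+1}\le C_0,\qquad tv_i\le L+C_0\Delta,\qquad \sum_{i\le n'}\Phi_{\sqrt t}\big(\bar y_i-y_i(0)\big)\le C_0t .\tag{22}$$

*Then, for $A$ large enough,*

$$\ln{\rm Prob}(y_n(t)>b)\ge-\sum_{i\le n'}tI(v_i)-CL\kappa .\tag{23}$$

*Proof.* We tilt the rods $i\le n'$ with the constants $p_i=I'(v_i)\le CL/t$. All probabilities and means below refer to the tilted law.

Put $\beta_i=\frac12\sqrt{1-v_i^2}$. The drift of $\beta_i\sigma_i$ is

$$-2\beta_i\sigma_ie^{-2\sigma_i\theta_i}=-(\sigma_i-v_i).$$

Hence $\beta_i\sigma_i+\int_0^s(\sigma_i-v_i)$ is a martingale with bounded jumps and bounded jump rates. It follows that $|\int_0^t(\sigma_i-v_i)\,ds|$ has mean $O(\sqrt t)$. Since $p_iv_i-H(p_i)=I(v_i)$, Eq. (13) shows that

$$\Big|\ln\mathcal M-\sum_itI(v_i)\Big|\quad\text{has mean at most}\quad C\sqrt t\,\sum_ip_i\le CL\kappa .\tag{24}$$

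It remains to show that the rods follow the lines despite the collisions. Let $z_i=\bar y_i+v_is-y_i(s)$ be the lag of rod $i$. With $\Gamma=\Phi_{\sqrt t}$, define

$$G=\sum_{i\le n'}\big[\Gamma(z_i)-\beta_i\sigma_i\Gamma'(z_i)\big].$$

By (15), $G$ lies between $\frac12\sum\Gamma(z_i)$ and $\frac32\sum\Gamma(z_i)$. Since $\dot z_i=v_i-\sigma_i-F_i$, the terms in $\sigma_i-v_i$ cancel from the drift of $G$. This drift equals

$$-\sum_{i\le n'}d_i\,\Pi_i-\sum_{i\le n'}\beta_i\sigma_i\,\Gamma''(z_i)\,\dot z_i ,\tag{25}$$

where $d_i=\Gamma'(z_i)-\Gamma'(z_{i+1})$ for $i<n'$, and $d_{n'}=\Gamma'(z_{n'})$. By (15) and (16), the second sum is $O(G/t)$.

For the first sum we distinguish two cases.

- If $d_i\ge0$, then $-d_i\Pi_i\le Kd_i$ by (3).
- If $d_i<0$, then $z_i<z_{i+1}$. The lines are ordered, so $y_i>y_{i+1}$. The two rods are not in contact, and $-d_i\Pi_i\le K|d_i|$.

Since $\sum d_i\ge0$, we have $\sum|d_i|\le2\sum(d_i)_+$. For $i<n'$ we have $z_i-z_{i+1}\le C_0$, so (15) gives $(d_i)_+\le C_0\Gamma(z_i)/t$. Finally, $d_{n'}\le1$.

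The drift of $G$ is thus at most $2K+CG/t$. By (22) and Gronwall's inequality, $G(t)$ has mean at most $Ct$.

If $y_n(t)\le b$, then $z_i(t)\ge\Delta$ for all $n\le i\le n'$, so $G(t)\ge\Delta^2/2$. This has probability at most $C/\ln^2\kappa$, which is below $1/4$ for large $A$. Together with (24), this shows that with tilted probability at least $1/2$ we have both $y_n(t)>b$ and $\ln\mathcal M\le\sum tI(v_i)+CL\kappa$. Reweighting by $1/\mathcal M$ gives (23). ∎

## IV. Flux distribution in the annealed case

We prove Theorem 1. The event $Q_t\ge n$ is the event $y_n(t)>b$, with $b=L=an$.

For the upper bound, we use Lemma 1 with $m=1$ and $u=h(L)-\kappa\ln\kappa$. For $y\le0$, Eqs. (15) and (19) give

$$\Phi_\kappa\big(u-h(L-y)\big)\le e^{p_*y/\kappa}\le1 .$$

The factor in front of the sum in (20) is at most $2$. Averaging over the Poisson process, and using $e^{2x}-1\le7x$ on $[0,1]$, we get

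$$\overline{\exp\Big[2\sum_ie^{p_*y_i(0)/\kappa}\Big]}\le\exp\Big[7r\int_{-\infty}^0e^{p_*y/\kappa}\,dy\Big]\le e^{C\sqrt t}.\tag{26}$$

By (19), it follows that $\ln{\rm Prob}_{\rm an}(Q_t\ge n)\le-n\,tI(L/t)+C\mathcal E$.

For the lower bound, we keep only the initial configurations with $y_{n'}(0)\ge-\Delta$. Their probability is at least

$$e^{-r\Delta}\,\frac{(r\Delta)^{n'}}{n'!}\ge e^{-CL\ln\kappa}.$$

For each of them, Lemma 2 applies with $\bar y_i=-2\Delta$ and $v_i=(L+3\Delta)/t$. Indeed, each term of the sum in (22) is at most $\sqrt t/\kappa=t/L$. The cost in (23) is

$$n'\,tI\big((L+3\Delta)/t\big)=n\,tI(L/t)+O(\mathcal E).$$

This proves (5). ∎

## V. Flux distribution in the quenched case

### A. Hard rods

We prove Theorem 2. The event $x_n(t)>X$ is the event $y_n(t)>b$. Introduce the reference lattice $\eta_i=-i/r_-$ for $i\ge1$ and $\eta_i=-i/r_+$ for $i\le0$. Then $b-\eta_n=L$.

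Let $m$ be the smallest label with $\eta_m\le b$. There are $O(L)$ labels between $m$ and $n$. Comparing a monotone sum with an integral, we find

$$\mathcal A\equiv\sum_{i=m}^ntI\Big(\frac{b-\eta_i}{t}\Big)=t^2\Big[r_-\Psi\Big(\frac Lt\Big)+(r_+-r_-)\Psi\Big(\frac bt\Big)\Big]+O(\kappa^2).\tag{27}$$

It therefore suffices to show that the logarithm of the probability is $-\mathcal A+O(\mathcal E)$.

We first note that $\sqrt L\ln L\le C\Delta$. For $L\ge t^{3/4}$ this follows from $L\le t$ and $\kappa\ge L^{1/3}$. For $L<t^{3/4}$ the left-hand side is $O(\sqrt t)$. Hence (6) gives

$$|y_i(0)-\eta_i|\le C_2\Delta\qquad\text{for } |i|\le(8r_++\rho_-+2)L ,\tag{28}$$

a range that contains all labels from $m$ to $n'$. For larger $|i|$, the deviation is an arbitrarily small multiple of $|i|$ once $A$ is large.

#### 1. Upper bound

We use Lemma 1 with $u=h(L)=O(\kappa^2)$. For $m\le i\le n$ we have $h(b-\eta_i)\le u$. Since $p_*\Delta\le C\kappa\ln\kappa$, Eqs. (15), (19) and (28) give

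$$\Phi_\kappa\big(u-h(b-y_i(0))\big)\le u-tI\Big(\frac{b-\eta_i}{t}\Big)+C\kappa\ln\kappa .\tag{29}$$

For $i=n+j$ with $j\ge1$, we have $b-y_i(0)\ge L+j/(2r_-)-C\Delta$. By (19), these rods contribute at most

$$\sum_{j\ge1}\Phi_\kappa\Big(Cp_*\Delta-\frac{p_*j}{2r_-}\Big)\le\frac{C}{p_*}(\kappa+p_*\Delta)^2\le CL\ln^2\kappa .\tag{30}$$

The whole sum in (20) is $O(L\kappa^2)$, so the factor $1+C/\sqrt t$ changes it by $O(L\kappa)$. The terms in $u$ cancel. We are left with

$$\ln{\rm Prob}_{\rm qu}(y_n(t)>b)\le-\mathcal A+C\mathcal E .$$

#### 2. Lower bound

We use Lemma 2 with $\bar y_i=\min\{\eta_i-(C_2+1)\Delta,\ b'\}$. The corresponding velocities are

$$tv_i=\big(b-\eta_i+(C_2+2)\Delta\big)_+ .$$

The conditions on the spacings and on the $v_i$ hold by construction, so only the sum in (22) needs checking.

For the $O(L)$ labels covered by (28), we have $\bar y_i-y_i(0)\le-\Delta$, and each term is at most $t/L$. Any remaining label $i\le n'$ lies far to the right. It has $y_i(0)\ge\eta_i/2$ and $\bar y_i\le2L\le\eta_i/4$. These labels contribute at most

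$$\sqrt t\,\sum_{j\ge1}e^{-j/(4r_+\sqrt t)}\le Ct .$$

Now compare the cost in (23) with $\mathcal A$. Each of the $O(L)$ terms of $\mathcal A$ is raised by $O(L\Delta/t)$. There are also $O(\Delta)$ new terms, each of size $O(\kappa^2)$. Both changes are $O(\mathcal E)$, which completes the proof of (7). ∎

The strategy used here explains (8). The rods that must cross move at constant velocities and arrive as a close-packed train of length $aQ$. Their velocities run from $\phi qv_0$ at the front to $qv_0$ at the rear. At $a=0$ this is the optimal history of free particles found in [7]. Lemma 1 shows that pushing offers no cheaper route, and Lemma 2 shows that jamming adds no cost at leading order.

### B. Point particles with a pair potential

We prove Theorem 3. Neither (3) nor the speed limit (16) is available here, and we replace them by an energy estimate.

#### 1. The forces drop out

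Call $S(x,s)=t\hat S(x/t,s/t)$ *admissible* if $\hat S(\xi,\hat s)$ is a fixed $C^1$ function whose derivative $\partial_\xi\hat S$ is bounded, Lipschitz, and of uniformly bounded variation in $\xi$. Define

$$\mathcal J[S]=\sum_i\Big\{[S(x_i,s)]_0^t-\int_0^t\big(\partial_sS+H(\partial_xS)\big)(x_i,s)\,ds\Big\}.\tag{31}$$

**Lemma 3.** *For admissible $S$, one has $\ln\mathcal M=\mathcal J[S]+o(t^2)$, uniformly over all histories. In particular, $\langle e^{\mathcal J[S]}\rangle=e^{o(t^2)}$.*

*Proof.* The energy $E=\sum_{i<j}V(x_i-x_j)$ obeys

$$\dot E=-\sum_iF_i(F_i+\sigma_i)\le\frac N2-\frac12\sum_iF_i^2 .$$

Since $E(0)\le CN^2$ and $E\ge-CN^2$, we get $\int_0^t\sum_iF_i^2\,ds\le Ct^2$. This estimate also shows that the dynamics exists for all times. By the Cauchy–Schwarz inequality,

$$\int_0^t\sum_i|F_i|\,ds\le Ct^2 .\tag{32}$$

Now $|\dot\theta_i|\le C(1+|F_i|)/t$, so all the terms containing $\theta_i$ in (14) sum to $O(t)$. It remains to bound $\sum_ip_iF_i$.

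To do so, we cut the line at places where the gas is dilute. We use the Hardy–Littlewood maximal inequality [14] in the following form. Given $N$ points, the set of $c$ for which some interval $[c-d,c+d]$ holds more than $\Lambda d$ points has length at most $6N/\Lambda$.

Fix $\epsilon>0$ and take $\Lambda=7\lambda\rho/\epsilon$. At any given time, each interval $[k\epsilon t,(k+1)\epsilon t)$ then contains a point $c_k$ outside this set. The $j$-th particle on either side of $c_k$ lies at distance at least $j/\Lambda$ from it.

Let $\Sigma_k$ be the total force on the particles to the right of $c_k$, and let $\bar f(x)=\sup_{x'\ge x}|V'(x')|$. Internal forces cancel, so

$$|\Sigma_k|\le\sum_{j,j'=1}^N\bar f\Big(\frac{j+j'}{\Lambda}\Big)\le\sum_{l=2}^{2N}l\,\bar f(l/\Lambda)=o(t),\tag{33}$$

where the last step uses (10).

The particles between $c_k$ and $c_{k+1}$ feel the net force $\Sigma_k-\Sigma_{k+1}$. On this interval, $p=\partial_xS$ varies by at most $C\epsilon$. Summing by parts, we obtain

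$$\Big|\sum_ip_iF_i\Big|\le C\epsilon\sum_i|F_i|+\sum_k|p(c_k)-p(c_{k-1})|\,|\Sigma_k|\le C\epsilon\sum_i|F_i|+o(t).$$

By (32), the time integral is at most $C\epsilon t^2+o(t^2)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

#### 2. Upper bound

Take $S$ from (17), now with $b=\mu=0$, $\kappa=\tau=\epsilon t$, $p_*=I'(q)$ and $u=tI(q)$. This $S$ is admissible and non-negative, and $S(x,t)\ge u$ for $x\ge0$. By (18),

$$\mathcal J[S]\ge uQ_t-\sum_iS(x_i(0),0).$$

We apply Lemma 3 and Markov's inequality, and bound $\Phi_\kappa(z)$ by $z_++\kappa$. Letting $t\to\infty$ and then $\epsilon\to0$ gives

$$\limsup_{t\to\infty}\frac{\ln{\rm Prob}_{\rm qu}(Q_t\ge q\rho t)}{\rho t^2}\le-qI(q)+\int_0^q[I(q)-I(v)]\,dv=-\Psi(q).\tag{34}$$

#### 3. Lower bound

For small $\epsilon$, choose a smooth velocity field $\nu(\xi)$ with the following properties:

- it is supported in $[-q-2\epsilon,1]$;
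- $\nu'>-1$ and $0\le\nu\le q+4\epsilon<1$;
- $\nu(\xi)=2\epsilon-(1-\epsilon)\xi$ on $[-q-\epsilon,0]$.

The maps $\xi\mapsto\xi+\hat s\,\nu(\xi)$ are diffeomorphisms for $0\le\hat s\le1$. We may therefore define

$$\hat S(\xi+\hat s\,\nu(\xi),\hat s)=\int_{-\infty}^{\xi}I'(\nu(\xi'))\,d\xi'+\hat s\,I(\nu(\xi)).\tag{35}$$

Differentiating shows that $\partial_\xi\hat S=I'(\nu)$ along each line, and that $\partial_{\hat s}\hat S+H(\partial_\xi\hat S)=0$. The function $S$ is admissible, and we tilt the dynamics with it.

Let $\chi$ be a smooth function whose derivative has compact support. Transport it along the lines by setting $\hat\chi(\xi+\hat s\nu(\xi),\hat s)=\chi(\xi+\nu(\xi))$. Then $\partial_{\hat s}\hat\chi+H'(\partial_\xi\hat S)\,\partial_\xi\hat\chi=0$. Since $0\le H''\le1$, for every real $\zeta$ we have

$$\mathcal J[S+\zeta t\hat\chi]=\mathcal J[S]+\zeta tD_\chi+O(\zeta^2t^2),$$

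where

$$D_\chi=\sum_i\big[\chi(x_i(t)/t)-\chi(\xi_i+\nu(\xi_i))\big],\qquad \xi_i=x_i(0)/t .\tag{36}$$

Applying Lemma 3 to both $S$ and $S+\zeta t\hat\chi$, we find that the tilted mean of $e^{\zeta tD_\chi}$ is at most $e^{C\zeta^2t^2+o(t^2)}$. Markov's inequality, with small $\zeta$ of both signs, then shows that $D_\chi/t\to0$ in tilted probability. We use this twice.

First, let $\chi$ increase from $0$ at $\xi=0$ to $1$ at $\xi=\epsilon$. Since $\xi+\nu(\xi)\ge\epsilon$ on $[-q-\epsilon,0]$, we obtain $Q_t\ge\rho(q+\epsilon)t-o(t)$.

Second, let $\chi=\hat S(\cdot,1)$. Then (31) and (35) give

$$\mathcal J[S]=t\sum_iI(\nu(\xi_i))+o(t^2)=\rho t^2[\Psi(q)+O(\epsilon)]+o(t^2).$$

Both statements hold with tilted probability tending to one. Reweighting by $1/\mathcal M$ and letting $\epsilon\to0$ gives the lower bound that matches (34). This proves (11). ∎

## VI. Conclusion

We have obtained the far tails of the flux for interacting RTPs without any expansion in the density or in the interaction strength. For hard rods with quenched initial positions, the rate function is

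$$\Psi_\phi(q)=\frac{\Psi(q)-\Psi(\phi q)}{1-\phi},\qquad 0<q<1 ,$$

whatever additional short-range forces are present. This answers, for all $Q\gg\sqrt t$ below the ballistic limit, the question about hard-core repulsion raised in [5] for overdamped rods in the continuum. The same estimates give the two-sided step, the tracer displacement and the annealed tail.

For point particles with a pair potential satisfying (10), the free rate function is exact. Comparing Theorems 2 and 3 shows that the long-time limit does not commute with the limit in which a steep potential becomes a hard core.

Several problems remain open. Our bounds do not determine the distribution at the typical scale $Q\sim\sqrt t$, where the clusters should matter. Theorem 3 is proved for clouds whose length is an arbitrary fixed multiple of $v_0t$, whereas Theorems 1 and 2 are uniform in the system size. Lattice models in which a blocked particle stops without pushing [15] violate action and reaction, and are not covered. Finally, the logarithmic gas of [10] is the marginal case of (10). There the bound (33) is of order $t$, and it would be interesting to determine whether a new rate function appears.
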